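\documentclass{article}
\usepackage{amsmath}

\begin{document}

\title{A Short Proof for Intervals in the Hales-Jewett Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leader and R\"aty showed that, for $n$ large, every 2-colouring of $[3]^n$
has a monochromatic combinatorial line whose active coordinates form an
interval. Their argument rests on repeated use of Ramsey's theorem for
hypergraphs. We give a short proof that needs just one application of the
pigeonhole principle, has no case analysis, and works for all $n\geq 6$.
\end{abstract}

\section{Introduction}

We begin with the definitions. Write $[k]=\{1,\dots,k\}$, and view the
elements of $[k]^n$ as words of length $n$. Choose a nonempty set
$S\subset[n]$, and fix a letter at each coordinate outside $S$. The $k$ words
that have these fixed letters and are constant on $S$ make up a
\textit{combinatorial line}, with \textit{active coordinate set} $S$. When $S$
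consists of consecutive integers we speak of an \textit{interval line}.

\medskip
\textbf{Theorem (Hales-Jewett \cite{HJ}).} Let $k$ and $r$ be positive
integers. If $n$ is large enough, then every $r$-colouring of $[k]^n$ has a
monochromatic combinatorial line.
\medskip

For $k=3$, Shelah's proof \cite{S} yields a line whose active coordinate set
is a union of at most $r$ intervals. Conlon and Kam\v{c}ev \cite{CK} showed
that $r$ intervals may be needed when $r$ is odd, and conjectured the same for
even $r$. Leader and R\"aty \cite{LR} refuted this by proving that, for two
colours and $n$ sufficiently large, one interval is always enough. They apply
Ramsey's theorem five times, to sets of sizes 2, 3, 3, 4 and 4, so that their
$n$ is an iterated hypergraph Ramsey number.

Building on the same Ramsey reduction, Kam\v{c}ev and Spiegel \cite{KS} showed
that $r-1$ intervals suffice for every even $r$. More recently, Mouhib
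\cite{M} found by a SAT computation that the least $n$ for which the
conclusion of Leader and R\"aty holds is 5.

The purpose of this note is to prove the theorem of Leader and R\"aty with
neither Ramsey's theorem nor a computer. We obtain it in the following
explicit form, in which the bound on $n$ is one more than the computed optimum.

\medskip
\textbf{Theorem 1.} Let $n\geq 6$. Then every 2-colouring of $[3]^n$ has a
monochromatic interval line.
\medskip

The proof uses none of the results above, but it does borrow some ideas.
Applying the pigeonhole principle to the words $1\dots12\dots2$ is the basic
step of Shelah's proof \cite{S}; we take four words of one colour where he
takes two. Following up forced colours is a standard device, used for example
by Hindman and Tressler \cite{HT} for unrestricted lines in $[3]^4$. The shape
of our subspace, and the five lines marked $L_1,\dots,L_5$ below, are from
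\cite{LR}. What is new is the observation that four words of one colour
already force all the equalities of colours that are needed on these lines,
which in \cite{LR} come from Ramsey's theorem.

\section{The proof of Theorem 1}

Our plan is to find a copy of $[3]^3$, built on three consecutive blocks of
coordinates, in which $111$, $112$, $122$ and $222$ have the same colour.
Three rounds of forced colours then produce a monochromatic line.

Suppose that $[3]^n$ is coloured red and blue with no monochromatic interval
line. Write $x^m$ for the letter $x$ repeated $m$ times. There are $n+1\geq7$
words $1^i2^{n-i}$ with $0\leq i\leq n$, so four of them share a colour. Say
that those with $i=a,b,c,d$ are red, where $a<b<c<d$. For $x,y,z\in[3]$ we
abbreviate
\[
[xyz]=1^{a}\,x^{b-a}\,y^{c-b}\,z^{d-c}\,2^{n-d}.
\]
Our four red words are then $[222]$, $[122]$, $[112]$ and $[111]$. The blocks
occupied by $x$, $y$ and $z$ are nonempty and consecutive, so the map
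$xyz\mapsto[xyz]$ takes interval lines of $[3]^3$ to interval lines of
$[3]^n$.

Each row below is therefore an interval line. Reading downwards, two words in
each row are already known to have the same colour, and so the third, printed
in bold, must have the other colour.
\[
\begin{array}{ccc@{\qquad}l@{\qquad}l}
{[111]} & [112] & [\mathbf{113}] & \text{so $[113]$ is blue} & \\
{[111]} & [122] & [\mathbf{133}] & \text{so $[133]$ is blue} & \\
{[111]} & [222] & [\mathbf{333}] & \text{so $[333]$ is blue} & \\
{[112]} & [222] & [\mathbf{332}] & \text{so $[332]$ is blue} & \\
{[122]} & [222] & [\mathbf{322}] & \text{so $[322]$ is blue} & \\[2ex]
{[113]} & [\mathbf{123}] & [133] & \text{so $[123]$ is red} & \\
{[113]} & [\mathbf{223}] & [333] & \text{so $[223]$ is red} & (L_1)\\
{[\mathbf{311}]} & [322] & [333] & \text{so $[311]$ is red} & (L_2)\\
{[\mathbf{312}]} & [322] & [332] & \text{so $[312]$ is red} & \\[2ex]
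{[123]} & [223] & [\mathbf{323}] & \text{so $[323]$ is blue} & (L_3)\\
{[311]} & [312] & [\mathbf{313}] & \text{so $[313]$ is blue} & (L_4)
\end{array}
\]
But now the interval line $L_5=\{[313],[323],[333]\}$ is entirely blue. This
contradiction proves Theorem 1.

\end{document}
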